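\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ab}{\bar\alpha}
\newcommand{\zb}{\bar z}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\begin{document}

\begin{center}
{\Large\bf Diffractive open charm production\\[2mm] at next-to-leading order}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the complete ${\cal O}(\alpha_S)$ correction to the high energy cross sections $\sigma^{L,T}$ for the diffractive production of a heavy quark pair by longitudinal and transverse photons. The result is differential in the diffractive mass $M$ and in $t$, is exact in the quark mass, and holds for any number of exchanged gluons. This correction was previously known only for massless quarks. We write the mass spectrum as a spectral function of the light-cone Hamiltonian, whose Laplace transform involves only Gaussian integrals. All divergences cancel, except the one absorbed by the small $x$ evolution of the target. At threshold we recover the Coulomb correction. In the massless limit we reproduce the published dipole term, and for transverse photons we find an additional helicity-odd contribution.
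\end{abstract}

\section{Introduction}

Diffractive events containing charm have been measured at HERA \cite{h1}, and their study in ultraperipheral collisions has recently been proposed as a test of gluon saturation \cite{prv}. The process is attractive because the charm mass $m$ keeps the $c\bar c$ pair small, the rate is quadratic in the gluon density, and no meson wave function is needed.

The lowest-order cross sections were obtained thirty years ago \cite{gnz,lmrt}. Levin, Martin, Ryskin and Teubner \cite{lmrt} also estimated the higher orders. They included $c\bar cg$ production with strongly ordered transverse momenta, and represented the virtual corrections by a factor $K=\exp(\pi\alpha_SC_F)\approx3$, by analogy with the Drell--Yan process. They stressed that a complete ${\cal O}(\alpha_S)$ calculation was lacking.

Much has been done since. For massless quarks, exclusive dijet production \cite{bgsw} and the diffractive structure functions \cite{bhlmm,blmpp} are known at next-to-leading order (NLO), and the $q\bar qg$ term has been evaluated numerically \cite{kmp}. For massive quarks, Beuf, Lappi and Paatelainen have computed the one-loop photon wave functions \cite{blpL,blp}. These have been applied to the total cross section \cite{blp,hmp} and to quarkonium production \cite{mp}. Diffractive $c\bar cg$ production has been studied at tree level \cite{bjk,cgils}. To our knowledge, however, the NLO correction to diffractive open charm has not been calculated, and the recent predictions of ref.~\cite{prv} use the lowest-order formula. The missing ingredient is the interaction of the massive quarks {\it after} they have crossed the target, at fixed $M$.

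Here we supply this ingredient and assemble the full correction, eq.~(\ref{result}). As in ref.~\cite{blmpp}, which is the closest earlier work, we combine real and virtual terms before integrating. We do so by a different method, in which the quark mass enters only through an exponential factor and the vertices. The one loop result that we take from the literature is the photon wave function, stated in section 2.3. The calculation is analytic, and we do not give numerical predictions.

\section{Light-cone formulae for the mass spectrum}

\subsection{The cross section as a spectral function}

We label the $c$, $\bar c$ and gluon by $0,1,2$. They carry fractions $z_i$ of the photon's light-cone momentum and have transverse positions $x_i$, with $x_{ij}=x_i-x_j$ and $b=\sum z_ix_i$. We write
\begin{equation}
\zb=1-z,\qquad \ab=\frac{\alpha_SC_F}{2\pi},\qquad g_2=\sqrt{\frac{\alpha_SC_F}{z_2}} .
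\end{equation}
A $c\bar c$ state is described by $z=z_0$ and $r=x_{01}$. For a $c\bar cg$ state we use
\begin{equation}
z=z_0+z_2,\quad \xi=\frac{z_2}{z},\quad w=z\xi(1-\xi),\quad \rho=x_{20},\quad r=x_{01}+\xi\rho .
\end{equation}
The momenta conjugate to $r$ and $\rho$ are $p$ and $k$. The measures are $dz\,d^2r$ and $dz\,dz_2\,d^2r\,d^2\rho$, with $d^2p/(2\pi)^2$ for each momentum. The squared masses of the free states are $E$ and $E+e$, where
\begin{equation}
E=\frac{p^2+m^2}{z\zb},\qquad e=\frac{k^2+\xi^2m^2}{w}.
\end{equation}

At high energy the target multiplies each Fock component by Wilson lines $U(x_i)$. After projection on the colour singlet these give
\begin{equation}
S_{01}=\frac{\tr\,U(x_0)U^\dagger(x_1)}{N_C},\qquad
S_{012}=\frac{N_C}{2C_F}\Big(S_{02}S_{21}-\frac{S_{01}}{N_C^2}\Big).
\end{equation}
For momentum transfer $\Delta$, with $t=-\Delta^2$, we define
\begin{equation}
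N_2=\int d^2b\,e^{-i\Delta\cdot b}\langle1-S_{01}\rangle,\qquad
N_3=\int d^2b\,e^{-i\Delta\cdot b}\langle1-S_{012}\rangle ,
\end{equation}
where the brackets denote the target average. We assume that these functions are bounded and H\"older continuous. Note that $N_3\to N_2$ as $\rho\to0$.

Just behind the target, the scattered state $|\Phi\rangle$ has components $N_2\psi_2$ and $N_3\psi_3$, where $\psi_{2,3}$ are the photon wave functions. The amplitude to produce an outgoing state $X$ is $\langle X|\Phi\rangle$. These states form a complete set of eigenstates of the interacting mass-squared operator $H$, so
\begin{equation}
\frac{d\sigma}{dM^2dt}=\frac{\Sigma}{4\pi},\qquad
\Sigma=\langle\Phi|\,\delta(M^2-H)\,|\Phi\rangle .
\label{spec}
\end{equation}
Averages over the direction of $\Delta$ and over the two transverse polarisations are understood.

We write $H=H_0+V+V_{\rm inst}$, where $V$ emits or absorbs a gluon and $V_{\rm inst}$ is instantaneous exchange. For $f(E)=e^{-\tau E}$ the Dyson series gives
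\begin{align}
\langle\Phi|f(H)|\Phi\rangle={}&\sum_a|\Phi_a|^2f(E_a)
+\sum_{a,b}\Phi_b^*(V+V_{\rm inst})_{ba}\Phi_a\,f[E_a,E_b]\nonumber\\
&+\sum_{a,b,c}\Phi_b^*V_{bc}V_{ca}\Phi_a\,f[E_a,E_c,E_b]+\dots
\label{dyson}
\end{align}
The square brackets are the usual divided differences,
\begin{align}
f[E_a,E_b]&=\frac{f(E_a)-f(E_b)}{E_a-E_b}=\int_0^1du\,f'\big(uE_a+(1-u)E_b\big),\nonumber\\
f[E_a,E_c,E_b]&=\frac{f[E_a,E_c]-f[E_c,E_b]}{E_a-E_b}=\int[du]\,f''(u_aE_a+u_bE_b+u_cE_c),
\label{dd}
\end{align}
with $[du]=du_adu_bdu_c\,\delta(1-u_a-u_b-u_c)$ and $u_i\geq0$. They contain real emission and loops together, and have no singular denominators.

Eq.~(\ref{dyson}) is the Laplace transform of $\Sigma$ in $M^2$, a device familiar from QCD sum rules \cite{svz}. To invert it we need only
\begin{equation}
B_\nu(\mu^2,y)=\theta(M^2-\mu^2)\Big(\frac{2s}{y}\Big)^{\nu}J_\nu(sy)
\quad\longleftrightarrow\quad
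\tau^{-1-\nu}\exp\Big(-\tau\mu^2-\frac{y^2}{4\tau}\Big),
\label{dict}
\end{equation}
where $s=\sqrt{M^2-\mu^2}$ and $B_{-1}\equiv\partial B_0/\partial M^2$. Transverse derivatives are evaluated with $\partial B_\nu/\partial y^2=-B_{\nu+1}/4$. We use the same symbol for both sides of (\ref{dict}). Our convergence statements refer to the transform; at fixed $M^2$ the formulae are to be read as distributions.

\subsection{The vertices}

We use the two-component form of light-cone perturbation theory \cite{bks}. A wave function is a $2\times2$ matrix, with the quark spin index on the left and the antiquark index on the right. The quark Hamiltonian is $\hat P(1/z)\hat P$, with
\begin{equation}
\hat P=\sigma^1p^1+\sigma^2p^2+\sigma^3m ,
\end{equation}
minimally coupled to the transverse gauge field. Consider a quark $(z,p)$ which becomes $(z',p')$ by emitting a gluon of momentum $k_2=p-p'$ and linear polarisation $j=1,2$. Between normalised colour singlet states, $V$ multiplies the wave function on the left by
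\begin{equation}
g_2\Big(\frac{2k_2^j}{z_2}-U^j\Big),\qquad
U^j=\frac{\hat P'\sigma^j}{z'}+\frac{\sigma^j\hat P}{z}.
\label{vert}
\end{equation}
In terms of $k=k_2-\xi p$ this is $g_2\Gamma^j/w$, where
\begin{equation}
\Gamma^j=2(1-\xi)k^j+\xi\,(\sigma\!\cdot\!k-\xi m\sigma^3)\,\sigma^j,\qquad
\Gamma^{j\dagger}\Gamma^j=2\big[\cP k^2+\xi^4m^2\big],
\label{gam}
\end{equation}
and $\cP=1+(1-\xi)^2$. The instantaneous exchange between $c$ and $\bar c$ is
\begin{equation}
V_{\rm inst}=-\frac{4\alpha_SC_F}{(z-z')^2}.
\label{inst}
\end{equation}

Emission from the antiquark is given by minus the {\it mirror image} of (\ref{vert}). By this we mean that the labels $0$ and $1$ are interchanged and every spin matrix $A$ is replaced by $\sigma^1A^T\sigma^1$. The replacement reverses products, flips the sign of $\sigma^3$ and preserves traces.

\subsection{The photon wave functions}

At lowest order $\psi=\cN J/(E+Q^2)$, with $\cN^2=N_C\alpha e_c^2$. For a longitudinal photon, and for a transverse photon polarised along $l$,
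\begin{equation}
J^L=2Q,\qquad J^l=\frac{\hat P\sigma^l-2zp^l}{z\zb}.
\end{equation}
With $\kappa^2=z\zb Q^2+m^2$ and $n=r/|r|$, the Fourier transforms are
\begin{align}
\psi^L&=\frac{\cN}{2\pi}\,2Qz\zb\,K_0(\kappa|r|),\nonumber\\
\psi^l&=\frac{\cN}{2\pi}\Big[i(\sigma\!\cdot\!n\,\sigma^l-2zn^l)\,\kappa K_1(\kappa|r|)+m\sigma^3\sigma^lK_0(\kappa|r|)\Big].
\end{align}

We regulate as in refs.~\cite{blpL,blp}. There are $2-2\varepsilon$ transverse dimensions, with scale $\mu_R$ and the four-dimensional helicity scheme. Gluons have $z_2>z_{\min}$, and $m$ is the pole mass. The one-loop result of those papers is
\begin{equation}
\psi_2=\Big[1-\frac{\ab}{2}(c_z+c_{\zb})L(r)\Big]\psi+\ab\,\psi_{\rm fin},
\label{psi2}
\end{equation}
where $\psi$ is taken in $2-2\varepsilon$ dimensions, $1/\bar\varepsilon=1/\varepsilon-\gamma_E+\ln4\pi$, and
\begin{equation}
c_z=\int_{z_{\min}/z}^1\frac{d\xi}{\xi}\,\cP=-2\ln\frac{z_{\min}}{z}-\frac32,\qquad
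L(r)=\frac1{\bar\varepsilon}+\ln\frac{\mu_R^2r^2}{4}+2\gamma_E .
\end{equation}
The finite parts are
\begin{align}
\psi^L_{\rm fin}&=\frac{\cN}{2\pi}\,2Qz\zb\,f_L,\nonumber\\
\psi^l_{\rm fin}&=\frac{\cN}{2\pi}\Big[i(\sigma\!\cdot\!n\,\sigma^l-2zn^l)f_{\cal V}-in^lf_{\cal N}+m\sigma^3\sigma^lf_{\cal VMS}\Big].
\end{align}
Here $f_{\cal V}$, $f_{\cal N}$ and $f_{\cal VMS}$ are the functions of $z$ and $|r|$ defined in eq.~(17) of ref.~\cite{blp} (first paper). The function $f_L$ is the coefficient of $(\alpha_SC_F/\pi)K_0$ inside the braces of eq.~(16) of ref.~\cite{hmp}. For each polarisation we have dropped one further helicity-flip structure, whose trace with $\psi^\dagger$ vanishes in the polarisation sum.

We also need the tree-level $c\bar cg$ component \cite{blpL,blp} in our notation. It is $\psi_3^j=-g_2(\Omega^j-\tilde\Omega^j)$, where the tilde denotes the mirror image and
\begin{equation}
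\Omega^j=\frac{\cN}{E+e+Q^2}\Big[\frac{\Gamma^j}{w}\,\frac{J}{E+Q^2}+\frac{\sigma^j\sigma^l}{z}\Big].
\end{equation}
The last term comes from the instantaneous quark and is present only for transverse photons. Combining the denominators with a parameter $u$ and Fourier transforming gives
\begin{equation}
\Omega^j=\frac{\cN z\zb}{8\pi^2}\Big[\Gamma^jJ\int_0^1\frac{du}{u}K_0(Q_ud_u)
+2\xi(1-\xi)\,\sigma^j\sigma^l\,\frac{Q_1K_1(Q_1d_1)}{d_1}\Big].
\label{omega}
\end{equation}
Here $k\to-i\partial_\rho$ in $\Gamma^j$, $p\to-i\partial_r$ in $J$, and
\begin{equation}
\mu_u^2=\frac{m^2}{z\zb}+\frac{u\,\xi^2m^2}{w},\qquad Q_u^2=Q^2+\mu_u^2,\qquad
d_u^2=z\zb r^2+\frac{w\rho^2}{u}.
\end{equation}
From now on
\begin{equation}
\Phi(z,r)=N_2\psi,\qquad X^j(r,\rho)=N_3(\Omega^j-\tilde\Omega^j).
\end{equation}
The mirror operation leaves $\psi$ unchanged and reverses the sign of both $\psi_3$ and $V$. Each antiquark contribution to $\Sigma$ therefore follows from the quark one by interchanging $x_0$ and $x_1$ in $S_{01}$ and $S_{012}$. In the absence of odderon exchange the two are equal.

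\subsection{Lowest order and the gluon density}

The Fourier transform of $e^{-\tau E}$ is $(z\zb/4\pi)B_0(\mu_0^2,y_0)$, with $y_0^2=z\zb(r-r')^2$. We write $B_0$ without arguments for this function, and abbreviate
\begin{equation}
\int d\omega=\int_0^1dz\,\frac{z\zb}{4\pi}\int d^2r\,d^2r',\qquad
F=\tr\big[\Phi^\dagger(z,r')\Phi(z,r)\big].
\end{equation}
The lowest-order result is then
\begin{equation}
\Sigma_0=\int d\omega\,FB_0 .
\label{S0}
\end{equation}
For two-gluon exchange at $t=0$ we have \cite{nz}
\begin{align}
N_2(r)&=\frac{2\pi^2}{N_C}\int\frac{d\ell^2}{\ell^4}\,\alpha_S\,\frac{\partial\,xg(x,\ell^2)}{\partial\ln\ell^2}\,\big[1-J_0(\ell|r|)\big],\nonumber\\
N_3&=\frac{N_C}{2C_F}\Big[N_2(x_{20})+N_2(x_{21})-\frac{N_2(x_{01})}{N_C^2}\Big].
\label{2g}
\end{align}
With this $N_2$, (\ref{S0}) gives the lowest-order $\sigma^L$ and $\sigma^T$ of ref.~\cite{lmrt}.

\section{The ${\cal O}(\alpha_S)$ contributions}

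The first term of (\ref{dyson}) contains the loop correction (\ref{psi2}) and the square of the $c\bar cg$ component. The second contains the interference of the two components, and instantaneous exchange. The third contains the self-energies and transverse gluon exchange. Annihilation of the singlet pair into one gluon is forbidden by colour, so there is nothing else at this order.

\subsection{The gluon crosses the target in both amplitudes}

The finite part of (\ref{psi2}) contributes
\begin{equation}
\Sigma_\gamma=2\ab\,\re\int d\omega\,B_0\,\tr\big[\Phi^\dagger(z,r')\,(N_2\psi_{\rm fin})(z,r)\big].
\label{Sgam}
\end{equation}
For three partons, the transform of $e^{-\tau(E+e)}$ is $(z\zb w/16\pi^2)B_1(\mu_1^2,y_1)$, with $y_1^2=y_0^2+w(\rho-\rho')^2$. The square of the $c\bar cg$ component thus gives
\begin{equation}
\Sigma_r=\ab\int d\omega\int_0^1\frac{d\xi}{\xi}\,\frac w2\int d^2\rho\,d^2\rho'\,
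B_1(\mu_1^2,y_1)\,\tr\big[X^{j\dagger}(r',\rho')X^j(r,\rho)\big].
\label{Sr}
\end{equation}
No regulator is needed here. The singularities of $X^j$ are integrable. As $\xi\to0$ the leading terms of $\Omega^j$ and $\tilde\Omega^j$ cancel at large $\rho$, leaving a dipole field ${\cal O}(\rho^{-2})$ which is cut off at $|\rho|\sim\xi^{-1/2}$. Each $\rho$ integral therefore grows at most like $\ln\xi$, while $w\propto\xi$.

\subsection{The gluon crosses the target in one amplitude}

From (\ref{dd}) and (\ref{dict}),
\begin{equation}
\int\frac{d^2p\,d^2k}{(2\pi)^4}\,e^{ip\cdot r+ik\cdot\rho}f[E,E+e]=-\frac{z\zb w}{16\pi^2}\,\cI(r,\rho),\qquad
\cI(r,\rho)=\int_0^1\frac{du}{u}\,B_0(\mu_u^2,d_u).
\label{I}
\end{equation}
The interference term with the vertex on the quark line is therefore
\begin{equation}
2\ab\,\re\int d\omega\int_{z_{\min}/z}^1\frac{d\xi}{\xi}\int d^2\rho\;
\tfrac12\,\tr\big[X^{j\dagger}(r',\rho)\,(\Gamma^j\cI)(r'-r,\rho)\,\Phi(z,r)\big].
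\label{int}
\end{equation}

For $\rho\to0$ both $u$ integrals behave as $-\ln\rho^2$ times their integrand at $u=\rho=0$. Hence
\begin{equation}
X^j\to\frac{i}{2\pi}\frac{\Gamma^j_0(\rho)}{\rho^2}\,\Phi(z,r'),\qquad
\Gamma^j\cI\to2i\,\frac{\Gamma_0^j(\rho)}{\rho^2}\,B_0,
\end{equation}
where $\Gamma_0^j(\rho)$ is (\ref{gam}) with $m=0$ and $k$ replaced by $\rho$. The integrand of (\ref{int}) tends to $\cP FB_0/\pi\rho^2$. Following the treatment of the total cross section \cite{beuf}, we subtract this limit and define
\begin{equation}
h(\xi)=\int d^2\rho\,\Big\{\tfrac12\tr\big[X^{j\dagger}(r',\rho)(\Gamma^j\cI)(r'-r,\rho)\Phi(z,r)\big]
-\theta(|r'|-|\rho|)\,\frac{\cP FB_0}{\pi\rho^2}\Big\},
\label{h}
\end{equation}
which converges in two dimensions. The subtracted term must be added back in $2-2\varepsilon$ dimensions. There the transform of $k^i/k^2$ is $i\rho^i\,\Gamma(1-\varepsilon)/(2\pi^{1-\varepsilon}|\rho|^{2-2\varepsilon})$, so that
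\begin{equation}
\int\frac{d^2\rho}{\pi\rho^2}\,\theta(|r'|-|\rho|)\;\to\;
\frac{\Gamma(1-\varepsilon)}{\varepsilon}\,(\pi\mu_R^2r'^2)^\varepsilon=L(r')+{\cal O}(\varepsilon).
\label{back}
\end{equation}

For $\xi\to0$ we have $\Omega^j\to i\rho^j\psi/\pi\rho^2$ and $\Gamma^j\cI\to4i\rho^jB_0/\rho^2$. The angular average of $\rho\cdot(\rho+r')/(\rho+r')^2$ is $\theta(|\rho|-|r'|)$, and so
\begin{equation}
h(0)=B_0\,\tr\big[\psi^\dagger(z,r')\Phi(z,r)\big]\;\frac2\pi\int d^2x_2
\Big[\frac1{x_{20}^2}-\frac{x_{20}\cdot x_{21}}{x_{20}^2x_{21}^2}\Big](N_3-N_2)^*,
\label{h0}
\end{equation}
with $x_{01}=r'$. The limit fails only for $|\rho|\gtrsim\xi^{-1/2}$, where the integrand is ${\cal O}(|\rho|^{-3})$. Thus $h(\xi)-h(0)$ vanishes like a positive power of $\xi$.

Adding the mirror image turns the square bracket in (\ref{h0}) into $x_{01}^2/x_{20}^2x_{21}^2$. The coefficient of $\ln(1/z_{\min})$ is then exactly the change in $\Sigma_0$ generated by the Balitsky--Kovchegov equation \cite{bk},
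\begin{equation}
\frac{\partial N_2}{\partial\ln z_f}=\frac{\alpha_SC_F}{\pi^2}\int d^2x_2\,\frac{x_{01}^2}{x_{20}^2x_{21}^2}\,(N_3-N_2).
\label{bk}
\end{equation}
We absorb the logarithm by evolving $N_2$ in $\Sigma_0$ from $z_{\min}$ to a factorization scale $z_f$. Apart from (\ref{back}), what remains is
\begin{equation}
\Sigma_i=2\ab\,\re\int d\omega\,\Big\{\int_0^1\frac{d\xi}{\xi}\big[h(\xi)-h(0)\big]+h(0)\ln\frac{z}{z_f}\Big\}.
\label{Si}
\end{equation}

\subsection{Emission and absorption by the same quark}

In this case $E_a=E_b=E$, and
\begin{equation}
f[E,E+e,E]=\frac{f(E+e)-f(E)}{e^2}-\frac{f'(E)}{e}.
\end{equation}
The last term is the on-shell mass shift, which the pole mass counterterm removes. The first multiplies the integrand of $\Sigma_0$ by $\ab Z$, with
\begin{equation}
Z=4\pi\mu_R^{2\varepsilon}\int_{z_{\min}/z}^1\frac{d\xi}{\xi}\int\frac{d^{2-2\varepsilon}k}{(2\pi)^{2-2\varepsilon}}\,
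\frac{\cP k^2+\xi^4m^2}{(k^2+\xi^2m^2)^2}\,\big(e^{-\tau e}-1\big).
\end{equation}
We write the numerator as $\cP(k^2+\xi^2m^2)-2(1-\xi)\xi^2m^2$ and set $e_0(\xi)=\xi^2m^2/w$. In terms of the exponential integrals ${\rm E}_n$,
\begin{equation}
Z=\int_{z_{\min}/z}^1\frac{d\xi}{\xi}\Big\{\cP\Big[-\frac1{\bar\varepsilon}+\ln\frac{\xi^2m^2}{\mu_R^2}+{\rm E}_1(\tau e_0)\Big]
+2(1-\xi)\big[1-{\rm E}_2(\tau e_0)\big]\Big\}.
\label{Z}
\end{equation}
Next we use
\begin{align}
{\rm E}_1(\tau e_0)&=-\gamma_E-\ln(\tau e_0)+\int_0^{e_0}\frac{de}{e}\,(1-e^{-\tau e}),\nonumber\\
1-{\rm E}_2(\tau e_0)&=\int_{e_0}^\infty\frac{e_0\,de}{e^2}\,(1-e^{-\tau e}).
\label{ein}
\end{align}
In the two integrals we put $e=e_0(\eta)$, so that $de/e=d\eta/\eta(1-\eta)$, and integrate over $\xi$ first. This gives the weight
\[
\int_\eta^1\frac{d\xi}{\xi}\,\cP+2(1-\eta)=-2\ln\eta+\tfrac12(1-\eta^2).
\]
The remaining logarithms contain no $m$. With $a=z_{\min}/z\to0$ they require only
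\[
\int_a^1\frac{d\xi}{\xi}\,\cP\ln[\xi(1-\xi)]=-\ln^2a+3-\frac{\pi^2}{3}.
\]
Renaming $\eta$ as $\xi$, we obtain
\begin{align}
Z={}&-c_z\Big[\frac1{\bar\varepsilon}+\ln\frac{\tau\mu_R^2e^{\gamma_E}}{z}\Big]-\ln^2a+3-\frac{\pi^2}3\nonumber\\
&+\int_0^1\frac{d\xi}{\xi}\Big[\frac{1+\xi}{2}-\frac{2\ln\xi}{1-\xi}\Big]\big(1-e^{-\tau e_0}\big).
\label{Z2}
\end{align}
The weight in the second line agrees with that found for the self-energy before the target, in the first line of eq.~(7) of ref.~\cite{blp}.

\subsection{Emission and absorption by different quarks}

Let the quark emit the gluon from the state $(z,p)$, and let the antiquark absorb it to form $(z',p')$. Then $z_2=z-z'>0$, and the other time ordering gives the complex conjugate. With $P^2=p^2+m^2$, the three energies are
\begin{equation}
E_a=\frac{P^2}{z\zb},\qquad E_b=\frac{P'^2}{z'\zb'},\qquad
E_c=\frac{P'^2}{z'}+\frac{P^2}{\zb}+\frac{k_2^2}{z_2}.
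\end{equation}
The two vertices act on $\Phi$ as
\begin{equation}
-g_2^2\Big(\frac{2k_2^j}{z_2}-U^j\Big)\Phi\Big(\frac{2k_2^j}{z_2}+\bar U^j\Big),\qquad
\bar U^j=\frac{\sigma^j\hat P'}{\zb'}+\frac{\hat P\sigma^j}{\zb}.
\label{two}
\end{equation}
Since $\sigma\cdot k_2=\hat P-\hat P'$, we have
\begin{equation}
k_2^jU^j=\frac{z_2\hat P'\hat P}{zz'}+\frac{P^2}{z}-\frac{P'^2}{z'},\qquad
k_2^j\bar U^j=-\frac{z_2\hat P\hat P'}{\zb\zb'}+\frac{P^2}{\zb}-\frac{P'^2}{\zb'}.
\end{equation}
Therefore (\ref{two}) equals $g_2^2[\cT-2(2E_c-E_a-E_b)/z_2]\Phi$, where
\begin{equation}
\cT\Phi=\frac{2\hat P'\hat P\,\Phi}{zz'}+\frac{2\,\Phi\,\hat P\hat P'}{\zb\zb'}+U^j\Phi\,\bar U^j .
\label{T}
\end{equation}
From (\ref{dd}),
\[
(2E_c-E_a-E_b)f[E_a,E_c,E_b]=f[E_a,E_c]+f[E_c,E_b]-2f[E_a,E_b].
\]
The last term cancels the instantaneous exchange (\ref{inst}) identically. The complete exchange kernel is thus
\begin{equation}
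g_2^2\Big\{\cT f[E_a,E_c,E_b]-\frac{2}{z_2}\big(f[E_a,E_c]+f[E_c,E_b]\big)\Big\}.
\label{kern}
\end{equation}

In the first term we write $u_aE_a+u_bE_b+u_cE_c=\lambda_aP^2+\lambda_bP'^2+\lambda_c(p-p')^2$, with
\begin{equation}
\lambda_a=\frac{u_a+zu_c}{z\zb},\qquad\lambda_b=\frac{u_b+\zb'u_c}{z'\zb'},\qquad\lambda_c=\frac{u_c}{z_2}.
\end{equation}
With $\Pi=zz'\zb\zb'$, the determinant of this quadratic form is
\begin{equation}
D=\lambda_a\lambda_b+\lambda_c(\lambda_a+\lambda_b)=\frac{z\zb'u_c+z_2u_au_b}{z_2\Pi}.
\end{equation}
The Gaussian integrals over $p$ and $p'$ give $B_{-1}(\mu_x^2,y_x)/16\pi^2D$, where
\begin{equation}
\mu_x^2=(\lambda_a+\lambda_b)m^2,\qquad
y_x^2=\frac{\lambda_br^2+\lambda_ar'^2+\lambda_c(r-r')^2}{D}.
\end{equation}
Including both time orderings, we find
\begin{equation}
\Sigma_x=\frac{\ab}{4\pi}\,\re\int_0^1dz\int_0^zdz'\int d^2r\,d^2r'\int\frac{[du]}{z_2D}\,
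\tr\big[\Phi^\dagger(z',r')\,\big(\cT B_{-1}(\mu_x^2,y_x)\big)\Phi(z,r)\big].
\label{Sx}
\end{equation}
In $\cT$ the momenta $p\to i\partial_r$ and $p'\to-i\partial_{r'}$ act on $B_{-1}$ only. As $z_2\to0$ the $u$ integral grows only like $\ln z_2$, which is integrable. At large $p'$ (or $p$) the product $\cT f[E_a,E_c,E_b]$ falls like its inverse square, so the kernel is at most logarithmic at small $r'$ (or $r$). Hence $\Sigma_x$ is finite.

The other two terms of (\ref{kern}) are mirror images of each other. In the first of them we put $p'=(1-\xi)p-k$ and use (\ref{I}). Its contribution is
\begin{equation}
2\ab\,\re\int d\omega\int_a^1\frac{d\xi}{\xi}\,(1-\xi)\,
\tr\big[\Phi^\dagger((1-\xi)z,r')\Phi(z,r)\big]\,\cI\big(r-(1-\xi)r',r'\big).
\label{gauge}
\end{equation}
For $\xi\to0$ the $u$ integral in $\cI$ becomes $B_0\,{\rm E}_1(wr'^2/4\tau)$, so that $\cI\to-\cL(\xi zr'^2)$. Here $\cL(x)$ is the function whose transform is $B_0\ln(xe^{\gamma_E}/4\tau)$. Differentiating (\ref{dict}) with respect to $\nu$ shows that
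\begin{equation}
\cL(x)=\theta(M^2-\mu_0^2)\Big[\ln\Big(\frac{xs\,e^{\gamma_E}}{2y_0}\Big)J_0(sy_0)+\frac\pi2Y_0(sy_0)\Big],
\qquad s^2=M^2-\mu_0^2 .
\end{equation}
Subtracting this limit from (\ref{gauge}) leaves the convergent integral
\begin{align}
\Sigma_g=2\ab\,\re\int d\omega\int_0^1\frac{d\xi}{\xi}\Big\{&(1-\xi)\,\tr\big[\Phi^\dagger((1-\xi)z,r')\Phi(z,r)\big]\,
\cI\big(r-(1-\xi)r',r'\big)\nonumber\\
&+F\,\cL(\xi zr'^2)\Big\}.
\label{Sg}
\end{align}

\subsection{Cancellation of the divergences and the complete result}

All the remaining singular terms multiply $\ab FB_0$. We symmetrise in $r\leftrightarrow r'$ and put $\Lambda=\ln(z|r||r'|e^{\gamma_E}/4\tau)$. The terms belonging to the quark line are
\[
\begin{array}{ll}
\mbox{photon wave function, (\ref{psi2}):}&-\tfrac12c_z[L(r)+L(r')],\\[1mm]
\mbox{interference, (\ref{back}):}&+c_z[L(r)+L(r')],\\[1mm]
\mbox{self-energy, first line of (\ref{Z2}):}&-c_z\big[1/\bar\varepsilon+\ln(\tau\mu_R^2e^{\gamma_E}/z)\big]-\ln^2a+3-\pi^2/3,\\[1mm]
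\mbox{exchange, subtracted in (\ref{Sg}):}&+\ln^2a+2\Lambda\ln a .
\end{array}
\]
Their sum is
\[
(c_z+2\ln a)\Lambda+3-\frac{\pi^2}{3}=-\frac32\Lambda+3-\frac{\pi^2}{3}.
\]
The pole, the scale $\mu_R$, and both the single and double logarithms of $z_{\min}$ have cancelled. Adding the second line of (\ref{Z2}) and inverting the transform gives
\begin{align}
\Sigma_s=\ab\int d\omega\,F\,\Big\{&\Big(3-\frac{\pi^2}3\Big)B_0-\frac32\,\cL(z|r||r'|)\nonumber\\
&+\int_0^1\frac{d\xi}{\xi}\Big[\frac{1+\xi}2-\frac{2\ln\xi}{1-\xi}\Big]\big[B_0-B_0(\mu_1^2,y_0)\big]\Big\}.
\label{Ss}
\end{align}

The NLO cross section for either polarisation is therefore
\begin{equation}
\boxed{\;4\pi\,\frac{d\sigma^{L,T}}{dM^2dt}=\Sigma_0+\Sigma_\gamma+\Sigma_r+\Sigma_x
+\big(\Sigma_i+\Sigma_g+\Sigma_s+\mbox{mirror images}\big)\;}
\label{result}
\end{equation}
with the terms given by (\ref{S0}), (\ref{Sgam}), (\ref{Sr}), (\ref{Sx}), (\ref{Si}), (\ref{Sg}) and (\ref{Ss}). Each is separately finite, and the sum is independent of $z_f$ at this order. The result includes photoproduction, $Q^2=0$. Inserting (\ref{2g}) gives the ${\cal O}(\alpha_S)$ correction to the two-gluon exchange formulae of ref.~\cite{lmrt}.

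\section{Checks and limiting cases}

\subsection{The mass terms and the threshold region}

On shell, $\sqrt\Pi\,\cT$ should be the spinor factor $\bar u\gamma^\mu u\,\bar v\gamma_\mu v$ for $c\bar c$ scattering. To test its mass terms, take backward scattering along the axis: $p=p'=0$, $z'=\zb$, $\hat u=0$ and $\hat t=4m^2-\hat s$. The eigenvalues of $z\zb\,\cT$ are then $4m^2$ (twice) and $4m^2\pm2\hat t$. Their squares add up to $64m^4+8\hat t^2$. This agrees with the covariant expression $8[(\hat s-2m^2)^2+(\hat u-2m^2)^2+4m^2\hat t\,]$.

The threshold region, $v=\sqrt{1-4m^2/M^2}\to0$, corresponds to large $\tau$. With $\Phi_*=\int d^2r\,\Phi(\frac12,r)$ we have $\Sigma_0\to v\,\tr\,\Phi_*^\dagger\Phi_*/16\pi$. In (\ref{Sx}) we put $z=\frac12+\zeta$, $z'=\frac12+\zeta'$, $u_c=z_2c$ and $u_a=u$. Then $\cT\to16m^2$, $D\to16u(1-u)+4c$, and
\[
\mu_x^2\to m^2\big[4+16u\zeta^2+16(1-u)\zeta'^2+4c(\zeta-\zeta')^2\big].
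\]
The Gaussian integral over $\zeta>\zeta'$ gives $\pi/(8\tau m^2\sqrt D)$, and $\int_0^1du\int_0^\infty dc\,D^{-3/2}=\pi/8$. The transform of $\Sigma_x$ thus tends to $(\pi\ab/16\tau)\,e^{-4m^2\tau}\,\tr\,\Phi_*^\dagger\Phi_*$. The other terms of (\ref{result}) modify $\Sigma_0$ by at most logarithms of $v$. Hence
\begin{equation}
\frac{\Sigma}{\Sigma_0}\to1+\frac{\pi\alpha_SC_F}{2v},
\label{coul}
\end{equation}
which is the first term of the Sommerfeld factor, with the correct coefficient.

\subsection{The $K$ factor}

The $K$ factor at this order is the ratio of (\ref{result}) to $\Sigma_0$. It depends on $M$, $Q^2$, the polarisation and the target. The constant $\exp(\pi\alpha_SC_F)$ of ref.~\cite{lmrt} was attributed there to the time-like evolution of the final state. To examine this, put $f=1$ in (\ref{dyson}). All the divided differences vanish, and at fixed regulators and fixed Wilson lines
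\begin{equation}
\int dM^2\,\Sigma=\langle\Phi|\Phi\rangle .
\end{equation}
This is the closure relation of Good and Walker \cite{gw}. It shows that interactions after the target move events from one mass to another, as in (\ref{coul}), but cannot multiply the whole spectrum by a common factor. Any change in the integrated rate must come from the corrections to $|\Phi\rangle$ itself. Whether these are numerically large can only be settled by evaluating (\ref{result}).

\subsection{The massless limit}

We now compare with the dipole term of ref.~\cite{blmpp}, eqs.~(9)--(20) of the arXiv version. For $m=0$ the $\xi$ integral in (\ref{Ss}) vanishes, and \cite{beuf}
\[
\psi_{\rm fin}=\Big[\frac52-\frac{\pi^2}6+\frac12\ln^2\frac z\zb\Big]\psi .
\]
The soft subtraction in ref.~\cite{blmpp} extends to $z_2=1$, that is to $\xi=1/z$. Adopting this choice in (\ref{Sg}) adds $2\ln z\,\cL(z|r||r'|)-\ln^2z\,B_0$ to the braces of (\ref{Ss}). The coefficient of $\ab F$ in $\Sigma_\gamma$, $\Sigma_s$ and its mirror image becomes
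\begin{equation}
\big(2\ln z\zb-3\big)\,\cL\big(\sqrt{z\zb}\,|r||r'|\big)
+\big[11-\pi^2+\ln^2z+\ln^2\zb-4\ln z\ln\zb\big]B_0 .
\end{equation}
This is precisely their function $f^{\rm UV}$.

For $m=0$ the matrix $\Phi$ is diagonal, and $U^j\Phi\bar U^j=2(E_a+E_b)\Phi$. With $p'\wedge p=p'^1p^2-p'^2p^1$, (\ref{T}) reduces to
\begin{equation}
\cT=2\Big[E_a+E_b+\frac{zz'+\zb\zb'}{\Pi}\,p\cdot p'\Big]
+2i\sigma^3\,\frac{1-z-z'}{\Pi}\;p'\wedge p .
\label{T0}
\end{equation}
In the first term we use $2p\cdot p'=z\zb'(E_a+E_b)-z_2E_c$. For $f(E)=\delta(M^2-E)$ we also have $E_cf[E_a,E_c,E_b]=M^2f[E_a,E_c,E_b]-f[E_a,E_b]$. The helicity-even part of (\ref{kern}) then becomes
\begin{align}
\frac{g_2^2}{\Pi}\Big\{&(z\zb+z'\zb')M^2f[E_a,E_c,E_b]+z_2(zz'+\zb\zb')f[E_a,E_b]\nonumber\\
&-\frac{z\zb'}{z_2}(z\zb+z'\zb')\big(f[E_a,E_c]+f[E_c,E_b]\big)\Big\}.
\end{align}
The Fourier transforms of these three terms reproduce their $F^{012}_{A,B}$, $F^{02}$ and $F_{\rm non\mbox{-}soft}+F_{\rm sub}$ respectively. For the last, one splits ${\rm E}_1$ as in (\ref{ein}).

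The helicity-odd term of (\ref{T0}) is required by rotational invariance. On shell, the eigenvalues of $\sqrt\Pi\,\cT$ are
\[
2M^2\big(e^{\pm i\phi/2}\sqrt{\zb\zb'}+e^{\mp i\phi/2}\sqrt{zz'}\big)^2,
\]
where $\phi$ is the angle between $p$ and $p'$. Their modulus is $M^2(1+\cos\theta)$, with $\theta$ the scattering angle, as it must be. Without the odd term it would not be a function of $\theta$ alone.

For longitudinal photons this term drops out of the trace, but for transverse photons it does not. At $\Delta=0$, for an isotropic target, $\Phi^l(z,p)=\varphi(z,p^2)(\sigma\!\cdot\!p\,\sigma^l-2zp^l)$. Then
\[
\tfrac12\sum_l\tr\big[\Phi^{l\dagger}(z',p')\sigma^3\Phi^l(z,p)\big]=2i\,\varphi'^*\varphi\,(1-z-z')\,p\wedge p',
\]
with $\varphi'=\varphi(z',p'^2)$, and the contribution to $\Sigma^T$ is
\begin{equation}
8\alpha_SC_F\,\re\int_{z>z'}\frac{dz\,dz'}{z-z'}\int\frac{d^2p\,d^2p'}{(2\pi)^4}\,
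\frac{(1-z-z')^2(p\wedge p')^2}{\Pi}\,\varphi'^*\varphi\,f[E_a,E_c,E_b].
\label{odd}
\end{equation}
Its Laplace transform is strictly positive whenever $\varphi>0$, as it is for a black target. Terms of similar form occur in the vertex corrections to inclusive dijet production \cite{csv}. We do not find (\ref{odd}) in the equations of ref.~\cite{blmpp} quoted above, where the exchange kernel multiplies only $\tr\,\Phi^\dagger\Phi$. According to our calculation it should be added to the massless transverse structure function.

\section{Conclusions}

We have calculated diffractive open charm production at NLO as a function of $Q^2$, $M^2$ and $t$, for both photon polarisations and with the full dependence on the quark mass. Eq.~(\ref{result}) replaces the strongly ordered $c\bar cg$ term and the estimated $K$ factor of ref.~\cite{lmrt}, and extends the massless result of ref.~\cite{blmpp} to heavy quarks. It reproduces the evolution equation (\ref{bk}), the Coulomb correction (\ref{coul}) and the massless dipole term, to which it adds the contribution (\ref{odd}). It applies equally to beauty, and to nuclear targets.

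The limitations are those of a fixed-order eikonal calculation. Corrections suppressed by a power of the energy are neglected. Resummation is needed for $v\lesssim\alpha_S$, and when $\ln(Q^2/m^2)$ or $\ln(M^2/m^2)$ is large. The amplitude $N_3$ is sampled at large gluon separations, where it is a non-perturbative input. Finally, the integrals remain to be evaluated. They involve the same dipole amplitudes as the NLO total charm cross section \cite{hmp}, so the two can now be compared at the same order.

\end{document}
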